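\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand\R{\mathbb R}
\newcommand\CDH{\ensuremath{\mathsf{CDH}}}
\newcommand\CH{\ensuremath{\mathsf{CH}}}
\newcommand\cont{\mathfrak c}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Connected meager \CDH\ spaces]{Connected countable dense homogeneous spaces of the first category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected, meager in itself, countable dense homogeneous (\CDH) metric space exists if and only if there is a $\lambda$-set of size $\cont$. In particular, the existence of a non-trivial connected $\lambda$-set is enough, which answers a question of Hru\v{s}\'ak and van Mill. When such spaces exist, they can be found in $\R^3$, in every finite positive dimension, and among the subgroups of Hilbert space. From a $\lambda'$-set of size $\cont$, and hence from the Continuum Hypothesis, we obtain an example in the plane. This answers a second question of the same authors.
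\end{abstract}

\maketitle

\section{Introduction}

All spaces in this paper are separable and metrizable. A space $X$ is called \emph{countable dense homogeneous} (\CDH) when its group of homeomorphisms acts transitively on its countable dense subsets \cite{bennett}. The familiar connected examples, such as manifolds and Hilbert space, are completely metrizable. We are interested in the opposite situation, where $X$ is meager in itself. A connected space is \emph{non-trivial} if it has more than one point.

Let us call $X$ a \emph{$\lambda$-space} if all its countable subsets are $G_\delta$. Such spaces are often called $\lambda$-sets regardless of their dimension, but from now on we keep that name for subspaces of $2^\omega$. Fitzpatrick and Zhou \cite{FZ} observed that a \CDH\ space which is meager in itself must be a $\lambda$-space. In the other direction, Hern\'andez-Guti\'errez, Hru\v{s}\'ak and van Mill \cite{HHM} turned any uncountable $\lambda$-set into a \CDH\ $\lambda$-set of the same size. More recently, Agostini, Medini and Zdomskyy \cite{AMZ} found a \CDH\ $\lambda$-space which is a subgroup of $\mathbb Z^\omega$. These examples are zero-dimensional.

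The connected case was studied by Hru\v{s}\'ak and van Mill \cite{HM}. A non-trivial connected space has size $\cont$, and there are no $\lambda$-spaces of that size in the Cohen model \cite[Theorem 22]{Miller93}. Assuming the Continuum Hypothesis (\CH), they built a connected, meager in itself \CDH\ subspace of Hilbert space, so the existence of such a space is independent of ZFC. They asked whether it is consistent that there is a non-trivial connected $\lambda$-space but no connected, meager in itself \CDH\ space. They also asked whether \CH\ yields an example in the plane (see \cite{HM} and the survey \cite{HMproblems}).

We answer the first question in the negative, by identifying the exact set-theoretic assumption that is needed.

\begin{theorem}\label{main}
The following statements are equivalent:
\begin{enumerate}
\item There is a $\lambda$-set of size $\cont$.
\item There is a non-trivial connected $\lambda$-space.
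\item There is a non-trivial connected \CDH\ space which is meager in itself.
\item For each $n\ge1$, the space $\R^{2n+1}$ has an $n$-dimensional subspace which is connected, locally connected, meager in itself and \CDH.
\item The Hilbert space $\ell_2$ has a dense additive subgroup which is connected, locally connected, meager in itself and \CDH.
\end{enumerate}
\end{theorem}

Statement (5) should be compared with the theorem of Dobrowolski, Krupski and Marciszewski \cite{DKM} that \CDH\ topological vector spaces are Baire. It comes from a ZFC embedding theorem: every uncountable $\lambda$-space is a closed subspace of a \CDH\ group which is again a $\lambda$-space (Theorem \ref{group}).

The answer to the second question is positive. In Section \ref{plane} we construct a planar example from a $\lambda'$-set of size $\cont$, which exists under \CH. We do not know whether a $\lambda$-set of size $\cont$ is enough in the plane.

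Countable dense homogeneity is obtained in all cases from Theorem \ref{cdh}. Its proof adapts the argument of \cite[Theorem 4.1]{HHM}: the space is a union of countable equivalence classes, and the $\lambda$-property ensures that a back-and-forth construction moves each point only finitely often. The remaining task is to close a connected $\lambda$-space under enough homeomorphisms without losing the $\lambda$-property. We do this by general position in Euclidean spaces and by linear independence in Hilbert space.

\section{$\lambda$-spaces}

A $\lambda$-space without isolated points has a countable dense $G_\delta$-subset, and is therefore meager in itself. The following permanence properties are well known; see \cite[Section 2]{HHM} for the zero-dimensional case of (2) and (3).

\begin{lemma}\label{permanence}
${}$
\begin{enumerate}
\item A space which admits a continuous injection into a $\lambda$-space is a $\lambda$-space.
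\item Finite products of $\lambda$-spaces are $\lambda$-spaces.
\item A space covered by countably many $F_\sigma$-subsets, each of them a $\lambda$-space, is a $\lambda$-space.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), a countable set is the preimage of its image. For (2), a countable set is contained in a product of countable sets. This product is $G_\delta$, and it remains so when countably many points are removed. For (3), the complement of a countable set meets each member of the cover in an $F_\sigma$-subset of the whole space.
\end{proof}

A subset of $2^\omega$ is \emph{$\cont$-dense} if it has $\cont$ points in each non-empty open set.

\begin{lemma}\label{dense}
If there is a $\lambda$-space of size $\cont$, then there is a $\cont$-dense $\lambda$-set.
\end{lemma}

\begin{proof}
Embed the given space in the Hilbert cube, map $2^\omega$ continuously onto the cube, and choose one preimage of each point of the space. By Lemma \ref{permanence}(1) this gives a $\lambda$-set of size $\cont$. Take countably many pairwise disjoint nowhere dense Cantor sets in $2^\omega$, one inside each basic open set, and place a copy of this $\lambda$-set in each. The union of the copies is a $\lambda$-set by Lemma \ref{permanence}(3).
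\end{proof}

The use of graphs to produce $\lambda$-spaces of positive dimension goes back to Mazurkiewicz and Szpilrajn \cite{MS}.

\begin{lemma}\label{graph}
Let $L\subseteq2^\omega$ be $\cont$-dense and let $M$ be a non-empty space. There is a function $g\colon L\to M$ whose graph meets every closed subset of $2^\omega\times M$ whose projection to $2^\omega$ has non-empty interior. If $L$ is a $\lambda$-set, then the graph of $g$ is a $\lambda$-space.
\end{lemma}

\begin{proof}
List these closed sets as $\{S_\alpha:\alpha<\cont\}$. Recursively choose $(l_\alpha,m_\alpha)\in S_\alpha$ with $l_\alpha\in L\setminus\{l_\beta:\beta<\alpha\}$. Put $g(l_\alpha)=m_\alpha$, and define $g$ arbitrarily elsewhere. The last assertion follows from Lemma \ref{permanence}(1).
\end{proof}

We shall use the following property of a space.
\begin{quote}
$(*)$ There is a point each of whose neighborhoods contains a non-trivial connected set.
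\end{quote}
Let $F\subseteq\R^2$ be the cone over a Cantor set, with vertex $p$, and identify $F\setminus\{p\}$ with $2^\omega\times[0,1)$. For a $\cont$-dense set $L$, take $g\colon L\to[0,1)$ as in Lemma \ref{graph}, and let $F(L)\subseteq F$ consist of $p$ and the graph of $g$. This is a variant of the Knaster--Kuratowski fan \cite{KK}.

\begin{proposition}\label{fan}
Let $L$ be a $\cont$-dense $\lambda$-set.
\begin{enumerate}
\item $F(L)$ is a connected $\lambda$-space with property $(*)$.
\item For every $n\ge1$ there is an $n$-dimensional $\lambda$-space with property $(*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The graph of $g$ is open in $F(L)$, so $F(L)$ is a $\lambda$-space by Lemma \ref{permanence}(3). For $s\in[0,1)$ let $F_s=\{p\}\cup(2^\omega\times[s,1))$. The set $F(L)\cap F_s$ contains $p$ and a point of $2^\omega\times\{s\}$. It is enough to prove that it is connected.

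Otherwise it is covered by disjoint non-empty open subsets $U,V$ of $F_s$ with $p\in V$. The set $S=F_s\setminus(U\cup V)$ is closed in $2^\omega\times[0,1)$. If $(c,t)\in U$, then the segment from $(c,t)$ to $p$ meets $S$. Hence the projection of $S$ contains the projection of $U$, which is open and non-empty. So $S$ meets the graph of $g$, a contradiction.

(2) Let $Y$ be the graph given by Lemma \ref{graph} for $M=[0,1]^n$. Clearly $\dim Y\le n$. Suppose that $\dim Y<n$. By \cite[1.7.9 and 1.2.9]{Engelking}, there are partitions $P_1,\dots,P_n$ in $2^\omega\times[0,1]^n$ between the $n$ pairs of opposite faces such that $Y\cap\bigcap_iP_i=\emptyset$. But $\bigcap_iP_i$ meets every cube $\{c\}\times[0,1]^n$, by Brouwer's theorem, so it meets $Y$. Thus $\dim Y=n$, and the topological sum of $Y$ and $F(L)$ is as required.
\end{proof}

\section{Ample groups of homeomorphisms}

In this section $E$ is a non-zero separable Banach space and $B(x,r)$ denotes the open ball. A homeomorphism is \emph{supported in} a set if it fixes every point outside that set.

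\begin{definition}
A countable group $\Gamma$ of homeomorphisms of $E$ is \emph{ample} if, whenever $x,y\in E$, $r=\|x-y\|>0$ and $\varepsilon>0$, there is $\gamma\in\Gamma$ such that
\begin{enumerate}
\item $\gamma$ is supported in $B(x,14r)$,
\item $\gamma$ agrees with a translation on $B(x,r)$, and
\item $\|\gamma(x)-y\|<\varepsilon$.
\end{enumerate}
\end{definition}

Every orbit of an ample group is dense. To construct such groups, fix a countable dense set $A\subseteq E$. Let $(a_n,v_n,\rho_n)$, $n\ge1$, list all triples with $a_n,v_n\in A$, $\rho_n\in\mathbb Q$ and $\|v_n\|<\rho_n$. Put
$$
\varphi_n(z)=\min\Bigl\{1,\max\Bigl\{0,\frac{6\rho_n-\|z-a_n\|}{4\rho_n}\Bigr\}\Bigr\},
\qquad U_n=\{z\in E:0<\varphi_n(z)<1\}.
$$

\begin{lemma}\label{ample}
For $n\ge1$, let $\eta_n\colon E\to E$ be a $\frac14$-Lipschitz map which vanishes outside $U_n$. Then the maps
$$
h_n(z)=z+\varphi_n(z)v_n+\eta_n(z)
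$$
are homeomorphisms of $E$, and they generate an ample group. In particular, taking $\eta_n=0$, ample groups exist.
\end{lemma}

\begin{proof}
The map $h_n-\mathrm{id}$ is $\frac12$-Lipschitz, so $h_n$ is a homeomorphism by the contraction principle. It is supported in $B(a_n,6\rho_n)$, and on $B(a_n,2\rho_n)$ it is the translation by $v_n$. Given $x,y,r$ and $\varepsilon$, choose $n$ with $r<\rho_n<2r$, $\|a_n-x\|<\rho_n$ and $\|x+v_n-y\|<\varepsilon$. Then $\gamma=h_n$ works.
\end{proof}

\begin{lemma}\label{move}
Let $\Gamma$ be ample, and let $x,y\in E$ be distinct. There is a homeomorphism $f$ of $E$, supported in $B(x,14\|x-y\|)$, such that $f(x)=y$ and $f(z)\in\Gamma z$ for all $z\ne x$. Consequently, $f[X]=X$ for every $\Gamma$-invariant set $X$ which contains $x$ and $y$.
\end{lemma}

\begin{proof}
Put $x_0=x$ and $f_0=\mathrm{id}$. Given $x_k$ and $f_k$, let $r_k=\|x_k-y\|$. If $r_k=0$, stop and take $f=f_k$. Otherwise choose $\gamma_k$ by ampleness for $x_k$, $y$ and $\varepsilon=r_k/28$, and put $x_{k+1}=\gamma_k(x_k)$ and $f_{k+1}=\gamma_k\circ f_k$.

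Suppose the process does not stop. Write $V_k=B(x,14r_k)$ and $W_k=B(x_k,14r_k)$. Since $14r_{k+1}<r_k$, induction shows that $f_k$ translates $V_k$ onto $W_k$. The balls $V_k$ and $W_k$ form decreasing neighborhood bases at $x$ and $y$, respectively. For $m\ge k$ we have $f_m=f_k$ outside $V_k$ and $f_m^{-1}=f_k^{-1}$ outside $W_k$. Hence the $f_k$ converge to a homeomorphism $f\colon E\setminus\{x\}\to E\setminus\{y\}$ which agrees locally with elements of $\Gamma$. It maps $V_k\setminus\{x\}$ onto $W_k\setminus\{y\}$, so it extends to a homeomorphism of $E$ with $f(x)=y$.
\end{proof}

\begin{theorem}\label{cdh}
Let $\Gamma$ be ample and let $X\subseteq E$ be an uncountable $\Gamma$-invariant $\lambda$-space. For any countable dense subsets $D_0,D_1$ of $X$ there is a homeomorphism $g$ of $E$ with $g[X]=X$ and $g[D_0]=D_1$. In particular, $X$ is \CDH. Moreover, $X$ is meager in itself.
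\end{theorem}

\begin{proof}
As $X$ is dense in $E$, it has no isolated points, which gives the last assertion. Let $Q$ be the union of the orbits that meet $D_0\cup D_1$ and of one further orbit contained in $X$. Then $Q$ is countable and invariant, and the four sets $D_i$ and $Q\setminus D_i$ are dense in $E$. Write $Q=\{q_k:k<\omega\}$. Since $X\setminus Q$ is $F_\sigma$ in $X$, there are closed sets $K_0\subseteq K_1\subseteq\cdots$ of $E$ which miss $Q$ and cover $X\setminus Q$.

We construct homeomorphisms $g_n$ of $E$ and increasing finite sets $P_n\subseteq Q$, starting with $g_0=\mathrm{id}$ and $P_0=\emptyset$, so that:
\begin{itemize}
\item[(a)] $g_n[X]=X$ and $g_n[Q]=Q$.
\item[(b)] For $q\in P_n$, we have $q\in D_0$ if and only if $g_n(q)\in D_1$.
\item[(c)] $q_k\in P_{2k+1}$ and $q_k\in g_{2k+2}[P_{2k+2}]$.
\item[(d)] $g_{n+1}=f_n\circ g_n$, where $f_n$ is supported in an open set $O_n$ disjoint from $K_n\cup g_n[K_n\cup P_n]$.
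\item[(e)] Both $O_n$ and $g_n^{-1}[O_n]$ have diameter less than $2^{-n}$.
\end{itemize}

Suppose that $g_n$ and $P_n$ are given. Put $z=g_n(q_k)$ if $n=2k$, and $z=q_k$ if $n=2k+1$. If $z\in g_n[P_n]$, nothing needs to be changed. Otherwise, since $z\in Q=g_n[Q]$, the point $z$ lies outside the closed set in (d). Choose an open neighborhood $O_n$ of $z$ which misses that set and satisfies (e).

By density, there are $x,y\in Q$ such that $x\in O_n$, $B(x,14\|x-y\|)\subseteq O_n$, and
$$
g_n^{-1}(x)\in D_0\iff y\in D_1,
$$
with $x=z$ if $n$ is even and $y=z$ if $n$ is odd. Let $f_n$ be given by Lemma \ref{move}, or be the identity if $x=y$, and put $P_{n+1}=P_n\cup\{g_n^{-1}(x)\}$. All the conditions are preserved.

By (e), the sequences $(g_n)$ and $(g_n^{-1})$ converge uniformly to continuous maps $g$ and $g'$. Passing to the limit in $g_n(g_n^{-1}(z))=z=g_n^{-1}(g_n(z))$ shows that $g'=g^{-1}$. By (b), (c) and (d), we have $g[Q]=Q$ and $g[D_0]=D_1$. Finally, let $z\in X\setminus Q$, say $z\in K_n$. By (d), $g(z)=g_n(z)$ and $g^{-1}(z)=g_n^{-1}(z)$. Both points belong to $X$ by (a), so $g[X]=X$.
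\end{proof}

An ample group also spreads connectedness from a small subset to the whole space.

\begin{lemma}\label{connected}
Let $\Gamma$ be ample and let $X\subseteq E$ be a $\Gamma$-invariant set with property $(*)$. Then $X\cap U$ is connected for every connected open $U\subseteq E$. In particular, $X$ is connected and locally connected.
\end{lemma}

\begin{proof}
Assume $U\ne\emptyset$. Some element of $\Gamma$ takes the point given by $(*)$ into $U$. Hence $X\cap U$ has a component $C$ containing two distinct points $c_0,c_1$.

Let $z\in U\cap\overline C$. Choose $\delta>0$ so that $B(z,29\delta)$ is contained in $U$ and omits one of $c_0,c_1$. Fix $x\in C\cap B(z,\delta)$, and let $y\in B(z,\delta)$. By ampleness there are elements $\gamma\in\Gamma$, supported in $B(z,29\delta)$, with $\gamma(x)$ arbitrarily close to $y$. Each of them maps $X\cap U$ onto itself and fixes a point of $C$, so it maps $C$ onto itself. Thus $y\in\overline C$.

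It follows that $U\cap\overline C$ is open and closed in $U$. So $C$ is dense in $U$, and therefore $C=X\cap U$.
\end{proof}

\section{Finite-dimensional \CDH\ spaces from $\lambda$-spaces}

A countable union of $\lambda$-spaces need not be a $\lambda$-space \cite{Rothberger}, so we cannot simply close a given space under an ample group. We first put it in a position where all its images are relatively closed in their union.

\begin{lemma}\label{position}
Let $Z$ be a compact space with $\dim Z\le n$, and let $\Gamma$ be a countable group of homeomorphisms of $\R^{2n+1}$. There is an embedding $j\colon Z\to\R^{2n+1}$ whose image meets each $\Gamma$-orbit in at most one point.
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$ and disjoint compact sets $K,K'\subseteq Z$, let
$$
\mathcal O(\gamma,K,K')=\{j\in C(Z,\R^{2n+1}):\gamma[j[K]]\cap j[K']=\emptyset\}.
$$
This set is open in the uniform metric. We check that it is dense.

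Given $j$, consider the map on $K\cup K'$ which equals $\gamma\circ j$ on $K$ and $j$ on $K'$. Embeddings of a compact space of dimension at most $n$ are dense among its maps into $\R^{2n+1}$ \cite[1.11.4]{Engelking}, so we may approximate this map by an embedding $u$. The map which equals $\gamma^{-1}\circ u$ on $K$ and $u$ on $K'$ is then as close to $j$ as we wish, since $\gamma^{-1}$ is uniformly continuous on bounded sets. By the Tietze theorem it has an extension to $Z$ which is still close to $j$. This extension lies in $\mathcal O(\gamma,K,K')$.

Let $K$ and $K'$ range over the closures of the members of a countable base of $Z$. By the Baire category theorem, some $j$ belongs to all the corresponding sets. Then $\gamma(j(z))\ne j(z')$ for all $\gamma\in\Gamma$ and all distinct $z,z'\in Z$.
\end{proof}

\begin{theorem}\label{euclid}
Let $Y$ be an uncountable $\lambda$-space of finite dimension $n$. Then $Y$ embeds as a closed subspace in an $n$-dimensional \CDH\ $\lambda$-space $X\subseteq\R^{2n+1}$ which is meager in itself and has the same size as $Y$. If $Y$ has property $(*)$, then $X$ is connected and locally connected.
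\end{theorem}

\begin{proof}
Take an $n$-dimensional metrizable compactification $Z$ of $Y$ \cite[1.7.2]{Engelking} and an ample group $\Gamma$ on $\R^{2n+1}$. By Lemma \ref{position}, we may assume that $Z\subseteq\R^{2n+1}$ meets each orbit at most once. Put $X=\bigcup_{\gamma\in\Gamma}\gamma[Y]$.

Then $X\cap Z=Y$, so $\gamma[Y]=X\cap\gamma[Z]$ is closed in $X$ for every $\gamma\in\Gamma$. Hence $X$ is a $\lambda$-space by Lemma \ref{permanence}(3), and $\dim X=n$ by the countable closed sum theorem \cite[1.5.3]{Engelking}. Now apply Theorem \ref{cdh} and Lemma \ref{connected}.
\end{proof}

\section{\CDH\ groups from $\lambda$-spaces}

To obtain a group we must close under addition as well. Here the choice $\eta_n=0$ in Lemma \ref{ample} cannot work. A dense connected subgroup invariant under $h_n$ would contain all the differences $h_n(x)-x$ of its elements, and these fill the segment from $0$ to $v_n$. We choose $\eta_n$ so that the difference $h_n(x)-x$ determines $x$ whenever $x\in U_n$. For this we use the standard feature map of the Gaussian kernel.

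\begin{lemma}\label{gauss}
There is a $1$-Lipschitz map $e$ from $\ell_2$ into its unit sphere such that $e(x_1),\dots,e(x_m)$ are linearly independent whenever $x_1,\dots,x_m$ are distinct.
\end{lemma}

\begin{proof}
Identify the target with the separable Hilbert space $\bigoplus_{k\ge0}\ell_2^{\otimes k}$, and put
$$
e(x)=\exp(-\|x\|^2/2)\,\bigl(x^{\otimes k}/\sqrt{k!}\,\bigr)_{k\ge0}.
$$
Then $\langle e(x),e(y)\rangle=\exp(-\|x-y\|^2/2)$. This gives $\|e(x)\|=1$ and $\|e(x)-e(y)\|\le\|x-y\|$.

Suppose that $\sum_ic_ie(x_i)=0$, and choose $u$ for which the numbers $\langle x_i,u\rangle$ are distinct. Taking inner products with $u^{\otimes k}$, we get
$$
\sum_ic_i\exp(-\|x_i\|^2/2)\langle x_i,u\rangle^k=0\qquad(k\ge0).
$$
This is a Vandermonde system, so all the $c_i$ vanish.
\end{proof}

\begin{theorem}\label{group}
Let $Y$ be an uncountable $\lambda$-space. Then $Y$ embeds as a closed subspace in a dense subgroup $X$ of $\ell_2$ which is a \CDH\ $\lambda$-space, is meager in itself, and has the same size as $Y$. If $Y$ has property $(*)$, then $X$ is connected and locally connected.
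\end{theorem}

\begin{proof}
Write $\ell_2$ as an orthogonal sum of infinite-dimensional closed subspaces $H_n$, $n\ge0$, and let $W$ be their algebraic sum. Let $e_n\colon\ell_2\to H_n$ be as in Lemma \ref{gauss}. By embedding a metrizable compactification of $Y$ in $\ell_2$ and applying $e_0$, we may assume that $Y\subseteq Z$, where $Z\subseteq H_0$ is compact and linearly independent.

The sum of $W$ and a finite-dimensional subspace is a countable union of proper closed subspaces, so it is meager. We can therefore choose recursively a countable dense set $A\subseteq\ell_2$ with $W\cap\operatorname{span}A=\{0\}$. Use this $A$ in Lemma \ref{ample}, with
$$
\eta_n(x)=\frac{\rho_n}{1+\rho_n}\,\varphi_n(x)(1-\varphi_n(x))\,e_n(x)\qquad(n\ge1).
$$
The function $\varphi_n(1-\varphi_n)$ is bounded by $\frac14$ and is $\frac1{4\rho_n}$-Lipschitz, so $\eta_n$ is $\frac14$-Lipschitz. Let $\Gamma$ be the resulting ample group, and put
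$$
\psi_n(x)=h_n(x)-x=\varphi_n(x)v_n+\eta_n(x).
$$
Outside $U_n$, the map $\psi_n$ takes only the values $0$ and $v_n$. For $x\in U_n$, the vector $\psi_n(x)$ is a non-zero multiple of $e_n(x)$ modulo $\operatorname{span}A$. Consequently:
\begin{quote}
$(\dagger)$ The vectors $z$, for $z\in Z$, and $\psi_n(x)$, for $n\ge1$ and $x\in U_n$, are pairwise distinct and linearly independent modulo $\operatorname{span}A$.
\end{quote}

For $T\in\{Y,Z\}$ we define sets $B_k^T$ and groups $G_k^T$ by recursion. Let $B_0^T=T$, let $G_k^T$ be the subgroup generated by $A\cup B_k^T$, and put
$$
B_{k+1}^T=B_k^T\cup\{\psi_n(x):n\ge1,\ x\in U_n,\ \{x,h_n(x)\}\cap G_k^T\ne\emptyset\}.
$$
All the sets $B_k^Z$ and $G_k^Z$ are $\sigma$-compact. Let $S=\bigcup_kB_k^Y$, and let $X=\bigcup_kG_k^Y$ be the group generated by $A\cup S$. It is dense in $\ell_2$, and $|X|=|Y|$.

If one of $x$ and $h_n(x)$ belongs to $X$, then so does their difference $\psi_n(x)$, and hence so does the other. Thus $X$ is $\Gamma$-invariant. From $(\dagger)$ and the definition of $S$ we also get $X\cap Z=S\cap Z=Y$, so that $Y$ is closed in $X$, and
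\begin{quote}
$(\ddagger)$ if $x\in U_n$ and $\psi_n(x)\in S$, then both $x$ and $h_n(x)$ belong to $X$.
\end{quote}

\smallskip
{\bf Claim.} \emph{For every $k$, both $S\cap B_k^Z$ and $X\cap G_k^Z$ are $\lambda$-spaces.}
\smallskip

We have $S\cap B_0^Z=Y$. Suppose that $S\cap B_k^Z$ is a $\lambda$-space, and fix a countable network for $B_k^Z$ consisting of compact sets. The group $G_k^Z$ is the union of the countably many compact sets
$$
P=a+m_1K_1+\dots+m_lK_l,
$$
where $l\ge0$, the point $a$ lies in the group generated by $A$, the $m_i$ are non-zero integers, and the $K_i$ are pairwise disjoint members of the network. By $(\dagger)$, the map $(b_1,\dots,b_l)\mapsto a+\sum_im_ib_i$ is injective on $\prod_iK_i$, so it is a homeomorphism onto $P$. Again by $(\dagger)$, its value lies in $X$ exactly when all the $b_i$ lie in $S$. Hence $X\cap P$ is homeomorphic to $\prod_i(S\cap K_i)$. By Lemma \ref{permanence}, $X\cap G_k^Z$ is a $\lambda$-space.

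Next, $B_{k+1}^Z$ is the union of $B_k^Z$ and countably many sets $\psi_n[K]$, where $K\subseteq U_n$ is compact and one of $K$ and $h_n[K]$ is contained in $G_k^Z$. The restriction of $\psi_n$ to $K$ is an embedding. By $(\ddagger)$, either its inverse, or its inverse followed by $h_n$, embeds $S\cap\psi_n[K]$ in $X\cap G_k^Z$. So $S\cap B_{k+1}^Z$ is a $\lambda$-space by Lemma \ref{permanence}. The claim follows by induction.

\smallskip
The sets $X\cap G_k^Z$ are $F_\sigma$ in $X$ and cover it, so $X$ is a $\lambda$-space. The remaining assertions follow from Theorem \ref{cdh} and Lemma \ref{connected}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). By Lemma \ref{dense} and Proposition \ref{fan}, there are $\lambda$-spaces with property $(*)$ in every finite positive dimension. They are necessarily uncountable. Theorems \ref{euclid} and \ref{group} now give (4) and (5), and each of these implies (3).

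A meager in itself \CDH\ space is a $\lambda$-space \cite{FZ}, so (3) implies (2). Finally, a non-trivial connected space has size $\cont$, so (2) implies (1) by Lemma \ref{dense}.
\end{proof}

Rothberger \cite{Rothberger} constructed a $\lambda$-set of size $\mathfrak b$ in ZFC. This gives the following.

\begin{corollary}
If $\mathfrak b=\cont$, and in particular under Martin's Axiom, there is a connected, locally connected \CDH\ group which is not a Baire space.
\end{corollary}

\section{Planar \CDH\ spaces from $\lambda'$-sets}\label{plane}

The general position argument is not available in the plane, where crossing arcs cannot be pulled apart. We replace it by a version of the $\lambda$-property which is preserved by countable unions.

A subset $X$ of a Polish space $M$ is \emph{$\lambda'$ in $M$} if, for each countable $Q\subseteq M$, some $F_\sigma$-subset of $M$ contains $X\setminus Q$ and misses $Q$. For $M=2^\omega$ these are the \emph{$\lambda'$-sets}. Every such set is a $\lambda$-space. It is immediate from the definition that the sets which are $\lambda'$ in $M$ form a $\sigma$-ideal invariant under homeomorphisms of $M$.

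\begin{theorem}\label{planar}
If there is a $\lambda'$-set of size $\cont$, then $\R^2$ has a dense subspace which is connected, locally connected, meager in itself and \CDH.
\end{theorem}

\begin{proof}
Place a copy of the given set in each basic clopen subset of $2^\omega$. The union $L$ of these copies is a $\cont$-dense $\lambda'$-set. We show that the fan $F(L)$ is $\lambda'$ in $\R^2$.

Let $Q\subseteq\R^2$ be countable, and let $P\subseteq2^\omega$ be the projection of $Q\cap(F\setminus\{p\})$. Choose an $F_\sigma$-set $T\subseteq2^\omega\setminus P$ containing $L\setminus P$. Then $T\times[0,1)$ is a $\sigma$-compact subset of $F$ which misses $Q$. Since $F(L)\setminus\{p\}$ is the graph of a function, only countably many points of $F(L)$ lie outside $T\times[0,1)$. Adding those which are not in $Q$, we obtain the required $F_\sigma$-set.

Let $\Gamma$ be an ample group on $\R^2$, and put $X=\bigcup_{\gamma\in\Gamma}\gamma[F(L)]$. This set is $\lambda'$ in $\R^2$, so it is a $\lambda$-space. It is $\Gamma$-invariant and has property $(*)$ by Proposition \ref{fan}. Theorem \ref{cdh} and Lemma \ref{connected} finish the proof.
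\end{proof}

Uncountable $\lambda'$-sets exist in ZFC (see \cite{Miller84}), so we obtain:

\begin{corollary}
Under \CH\ there is a connected, locally connected, meager in itself \CDH\ subspace of the plane.
\end{corollary}

The hypothesis of Theorem \ref{planar} is also consistent with an arbitrarily large continuum. Indeed, every countable set lies in a null $G_\delta$-set, so Sierpi\'nski sets are $\lambda'$-sets, and adding random reals produces a Sierpi\'nski set of size $\cont$.

Two possible additions to the list in Theorem \ref{main} remain open.

\begin{question}
Does a $\lambda$-set of size $\cont$ yield a non-trivial connected, meager in itself \CDH\ subspace of the plane?
\end{question}

\begin{question}
Does a $\lambda$-set of size $\cont$ yield a finite-dimensional, connected, meager in itself \CDH\ group?
\end{question}

\end{document}
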